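\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Hc{\mathcal H}
\def\Ac{\mathcal A}
\def\d{\partial}

\begin{document}

\title[A Penrose inequality with a horospherical boundary]{A sharp Penrose inequality for asymptotically hyperbolic manifolds with a horospherical boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Penrose inequality for three-manifolds with scalar curvature at least $-6$ and a non-compact boundary of mean curvature at least $2$, modelled at infinity on a horoball with a conical deficit. These are the time-symmetric initial data of the Randall--Sundrum two-brane, and the mass is the deficit angle. Equality holds only for the Emparan--Horowitz--Myers black hole, a piece of the anti-de Sitter C-metric which is not spherically symmetric. The result covers all axisymmetric data whose horizon has area at least $1$, and all data, symmetric or not, whose horizon is large compared with an isoperimetric constant of the boundary.
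\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a time-symmetric initial data set for the Einstein equations which satisfies a dominant energy condition and approaches a static reference space at infinity. A positive mass theorem says that the reference space has the least energy among such data. If $M$ contains a black hole, Penrose's argument from cosmic censorship predicts much more: the mass should be at least that of the static black hole with the same horizon area, and only that black hole should attain the bound.

For asymptotically flat manifolds this was proved by Huisken--Ilmanen \cite{HI} and Bray \cite{Br2} in dimension three; see \cite{BZ} for all dimensions. The version with a non-compact mean convex boundary, whose mass was introduced in \cite{ABdL}, is due to Koerber \cite{Ko} and Eichmair--Koerber \cite{EK}. In the asymptotically hyperbolic case the inequality was obtained for graphs \cite{dLG}, for perturbations of the model \cite{Am}, and under the assumption that isoperimetric regions are connected \cite{CGGK}. A general proof in dimension three has recently been announced \cite{OA}. In all these results the extremal metric is spherically symmetric.

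Almaraz and de Lima \cite{AdL1} defined the mass of an asymptotically hyperbolic manifold with a non-compact boundary and proved its positivity for spin manifolds. They observed that the static equations admit a cosmological constant on the boundary as well, and they treated the case where it vanishes. When it does not, the boundary is a brane under tension. Positive mass theorems are available in this setting too \cite{AdL2,Ch}, but we know of no Penrose inequality. A basic difficulty is that a black hole attached to such a brane is accelerated, so the expected extremal metric is neither spherically symmetric nor conformally flat.

Here we prove such an inequality when the reference space is a horoball in $\mathbb H^3$. This is the Randall--Sundrum model \cite{RS} with a two-dimensional brane $\Sigma$, and the energy conditions are
\begin{equation}\label{dec}
R_g\geq -6\ \text{ in } M,\qquad H_g\geq 2\ \text{ on }\Sigma .
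\end{equation}
Far from the sources $\Sigma$ is a cone, and its angle $\alpha$ determines the mass $\mathfrak m=(2\pi-\alpha)/4\pi$. Emparan, Horowitz and Myers \cite{EHM} found a family $(M_s,g_s)$, $0<s<1$, of static black holes on this brane by cutting the anti-de Sitter C-metric along an umbilical surface. Their cone angle and horizon area are
\begin{equation}\label{param}
\alpha_s=\frac{4\pi s}{3-s^2},\qquad A_s=\frac{4\pi(1-s^2)^2}{s^2(3-s^2)}.
\end{equation}
As $s$ runs over $(0,1)$, $\alpha_s$ increases from $0$ to $2\pi$ and $A_s$ decreases from $+\infty$ to $0$. For data with horizon $\Hc$ the expected inequality is therefore
\begin{equation}\label{penrose}
\mathfrak m\geq\frac12-\frac{s}{3-s^2},\qquad\text{where } A_s=|\Hc|.
\end{equation}
Tanahashi and Tanaka \cite{TT} tested this comparison numerically on a family of axisymmetric data. We refer to Definition \ref{def:ext} for the precise class of manifolds, which we call horospherical exteriors.

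\begin{theorem}\label{thm:axi}
Let $(M,g,\Sigma,\Hc)$ be an axisymmetric horospherical exterior satisfying \eqref{dec}, with $|\Hc|\geq1$. Then \eqref{penrose} holds, with equality if and only if $(M,g)$ is isometric to $(M_s,g_s)$.
\end{theorem}

Our second result needs no symmetry. It involves an isoperimetric constant $\Gamma$ of the boundary, introduced in Definition \ref{def:gamma}. This constant enters only in the size required of the horizon, and the inequality remains sharp.

\begin{theorem}\label{thm:gen}
Let $(M,g,\Sigma,\Hc)$ be a horospherical exterior satisfying \eqref{dec}, with $|\Hc|^{1/2}\geq140(1+\Gamma)$. Then \eqref{penrose} holds, with equality if and only if $(M,g)$ is isometric to $(M_s,g_s)$.
\end{theorem}

This is not a perturbative statement. For large $|\Hc|$ it applies as soon as a collar of $\Sigma$ is bi-Lipschitz to a collar in one of the models with distortion at most a fixed multiple of $|\Hc|^{1/10}$, whatever the geometry outside the collar; see Remark \ref{rem:gamma}. Under either set of hypotheses we obtain in particular
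\begin{equation}\label{simple}
\alpha^2|\Hc|\leq\alpha_s^2A_s=\frac{64\pi^3(1-s^2)^2}{(3-s^2)^3}<\frac{64\pi^3}{27},
\end{equation}
and the last constant is optimal.

We follow the isoperimetric approach of Bray's thesis \cite{Br1}, which has to be changed in two ways. First, constant variations and the Hawking mass do not give the sharp bound here. We move a free boundary surface with a speed that is affine in the area swept out by the curves parallel to its boundary. This yields a differential inequality for the isoperimetric profile which the C-metric turns out to saturate. Parallel curves go back to Fiala and Hartman \cite{SST} and were used by Brendle and Hung \cite{BH} for the Horowitz--Myers conjecture. The same affine speed appears in the recent preprint \cite{Iso} on manifolds with nonnegative Ricci curvature and convex boundary.

Second, isoperimetric regions need not be connected, which is an assumption in \cite{Br1,CGGK}. We remove from $M$ a region with prescribed mean curvature, a $\mu$-bubble in Gromov's terminology, and solve the isoperimetric problem with free boundary on it. This eliminates all components away from $\Sigma$. The new boundary is concave, but we show that a surface which runs from $\Sigma$ to it loses enough Euler characteristic to compensate.

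\begin{remark}\label{rem:open}
We expect \eqref{penrose} to hold for every horospherical exterior satisfying \eqref{dec}, but we do not prove this. Horizons of area less than $1$ remain open, and so do non-symmetric data with $\Gamma$ large relative to $|\Hc|^{1/2}$. Our differential inequality holds in these cases too. What is missing is the connectedness of the optimal regions.
\end{remark}

Section \ref{prelim} introduces the manifolds and the model black holes. In Section \ref{mass} we define the mass, carry out the excision and relate the mass to the volume of large regions. The estimates for free boundary surfaces are in Section \ref{surfaces}, and the theorems are proved in Section \ref{mainsec}.

\section{Asymptotically hyperbolic manifolds with a horospherical boundary}\label{prelim}

Mean curvature is the sum of the principal curvatures, computed for a boundary with respect to the outward normal. For $\alpha>0$ our reference metric is
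\[
b_\alpha=z^{-2}\left(dz^2+dr^2+r^2d\varphi^2\right),\qquad z\geq1,\quad r>0,\quad\varphi\in\mathbb R/\alpha\mathbb Z .
\]
It is hyperbolic, and its boundary $z=1$ is a flat cone with mean curvature $2$. For $\alpha=2\pi$ we recover the horoball.

\begin{definition}\label{def:ext}
We call $(M,g,\Sigma,\Hc)$ a \emph{horospherical exterior} with angle $\alpha>0$ if the following hold.
\begin{enumerate}
\item $M$ is a connected, orientable three-manifold with one end, in which every embedded sphere separates. The metric $g$ is complete and has bounded geometry up to the boundary. Moreover $\d M=\Sigma\cup\Hc$, where $\Sigma\cong\mathbb S^1\times[0,\infty)$ and $\Hc$ is a disk meeting $\Sigma$ orthogonally along $\d\Hc=\d\Sigma$.
\item For some $r_0$ and some function $Z(r)\to+\infty$ there is a proper embedding of $\{r\geq r_0,\ 1\leq z\leq Z(r)\}$ into $M$ which takes $\{z=1\}$ onto the end of $\Sigma$. As $r\to+\infty$,
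\[
|g-b_\alpha|_{b_\alpha}+|\nabla_{b_\alpha}g|_{b_\alpha}\to0,
\]
uniformly for bounded $z$.
\item $\Hc$ is minimal and every other enclosing disk has larger area. Here a properly embedded disk is \emph{enclosing} if its boundary is a non-contractible curve in $\Sigma$.
\end{enumerate}
The exterior is \emph{axisymmetric} if it carries an effective isometric circle action.
\end{definition}

No rate of decay is required, and no asymptotic model is imposed far from $\Sigma$. By (1), a properly embedded disk $S\subset M\setminus\Hc$ with $\d S\subset\Sigma$ separates $M$, and exactly one side is bounded.

\begin{definition}\label{def:gamma}
We denote by $\Gamma$ the least constant such that
\[
|\Delta|\leq\Gamma\,|S|\,(1+|\d S|)
\]
whenever $S\subset M\setminus\Hc$ is a properly embedded disk whose boundary bounds a disk $\Delta\subset\Sigma$.
\end{definition}

\begin{example}\label{ex:ehm}
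For $0<s<1$ put
\[
2\mu=\frac{1-s^2}{s^3},\qquad P(u)=u^2-2\mu u^3,\qquad G(x)=1-x^2-2\mu x^3 .
\]
Then $G(s)=0$ and $\alpha_s=4\pi/|G'(s)|$. The time-symmetric slice $(M_s,g_s)$ of the black hole in \cite[Section 3]{EHM} is
\begin{equation}\label{cmetric}
g_s=\frac1{(x+u)^2}\left(\frac{du^2}{P(u)}+\sigma\right),\qquad\sigma=\frac{dx^2}{G(x)}+G(x)\,d\varphi^2,
\end{equation}
where $0<u\leq1/2\mu$, $0\leq x\leq s$ and $\varphi\in\mathbb R/\alpha_s\mathbb Z$. It has scalar curvature $-6$, and $\Sigma=\{x=0\}$ is umbilical with mean curvature $2$. The function $\sqrt P/(x+u)$ solves the static system of \cite[Remark 2.2]{AdL1} with $\widetilde\Lambda=-3$ and $\widetilde\lambda=1$. In the coordinates $r=1/u$, $z=1+x/u$, condition (2) holds with $\alpha=\alpha_s$.

The level sets $S_u$ of $u$ are umbilical disks orthogonal to $\Sigma$, with
\begin{equation}\label{leaves}
|S_u|=\frac{\alpha_ss}{u(u+s)},\qquad|\d S_u|=\frac{\alpha_s}u,\qquad H=2\sqrt{P(u)} .
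\end{equation}
The horizon $u=1/2\mu$ has area $A_s$, and it satisfies (3) because the other leaves are strictly mean convex.
\end{example}

\begin{remark}\label{rem:gamma}
Suppose $\Sigma$ has a product collar $\Sigma\times[0,1]$, where $\Sigma$ has metric $dt^2+\rho(t)^2d\varphi^2$ with $\rho'\geq0$. Then $\Gamma\leq1$. Indeed, let $S,\Delta$ be as in Definition \ref{def:gamma}. On $\Delta$ the function $t$ ranges over an interval of length at most $|\d S|/2$. Let $\eta(t)\geq0$ be the tent function which rises from $0$ with slope $1$ on this interval and then falls with slope $-1$. The horizontal slices $D_z$ of the bounded side of $S$ differ from $\Delta$ by sets of area at most $|S|$, so
\[
|\Delta|-|S|\leq\int_{D_z}{\rm div}(\eta\,\d_t)\leq\tfrac12|\d S|\,|\d D_z| .
\]
Integration in $z$ proves the claim. Hence $\Gamma\leq K^5$ if $\Sigma$ has a collar which is $K$-bi-Lipschitz to such a product. For the models with small $s$ this holds with $K$ independent of $s$.
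\end{remark}

\section{The mass and the volume of large regions}\label{mass}

The area of the set of points of $\Sigma$ within intrinsic distance $t$ of $\d\Sigma$ is $(\alpha/2+o(1))t^2$. Thus $\alpha$ does not depend on the chart, and following \cite{EHM} we define the \emph{mass} by
\[
\mathfrak m=\frac{2\pi-\alpha}{4\pi}.
\]
The general form of \eqref{penrose} then reads as follows.

\begin{conjecture}
If a horospherical exterior satisfies \eqref{dec} and $|\Hc|=A_s$, then $\alpha\leq\alpha_s$, with equality only for $(M_s,g_s)$.
\end{conjecture}

From now on we assume \eqref{dec}. We write $V$ for volume and $U_t$ for the set of points within distance $t$ of $\Hc$. Sets have locally finite perimeter and $\d$ denotes their reduced boundary. We use the standard compactness and density estimates for almost minimizers of perimeter \cite{Ma}. In dimension three their boundaries are $C^{1,\gamma}$ surfaces up to a free boundary, which they meet orthogonally \cite{DM1,DM2}.

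\begin{remark}\label{rem:avg}
In the axisymmetric case, a set which minimizes perimeter plus the integral of an invariant function among invariant sets also does so among all sets. To see this, average the characteristic function of a competitor over the circle and apply the coarea formula.
\end{remark}

\begin{proposition}\label{prop:excision}
There is a closed connected domain $N\subset M$ of bounded geometry, invariant in the axisymmetric case, which contains a neighborhood of $\d M$ and has the following properties. Here $W=\d N\setminus\d M$.
\begin{enumerate}
\item[(a)] The mean curvature of $W$ is at least $-6/5$.
\item[(b)] $V(E)\leq\frac67|\d E\setminus W|$ for every bounded $E\subset N$.
\item[(c)] For each $Z$, $N$ contains $\{1\leq z\leq Z,\ r\geq r_1\}$ if $r_1$ is large.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a smooth function $-1\leq q\leq6/5$, invariant if there is a symmetry, which equals $-1$ near $\Hc$ and $6/5$ outside $U_\delta$. Minimize $|\d K|-\int_Kq$ over $K\subset U_t$, counting also the part of $\d K$ in $\d M$. Along a sequence $t\to+\infty$ the minimizers converge locally to a set $K$, possibly empty, which minimizes under all bounded modifications.

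The surfaces parallel and close to $\Sigma$ have mean curvature greater than $6/5$, and those parallel and close to $\Hc$ have mean curvature greater than $-1$. They are barriers, so $K$ stays a fixed distance from $\d M$. By the regularity theory and the bounded geometry of $M$, the surface $\d K$ is uniformly smooth and uniformly embedded, with mean curvature $q$. Let $N$ be the closure of the component of $M\setminus K$ containing $\d M$. Then (a) holds.

Comparing $K$ with $K\cup E$ gives $\int_Eq\leq|\d E\setminus W|-|\d E\cap W|$. Also $V(E\cap U_\delta)\leq C\delta|\d E|$, with $C$ independent of $\delta$. Since $5/6<6/7$, (b) follows for small $\delta$.

If (c) fails, the lower limit $z_0$ of $z$ on $K$ as $r\to+\infty$ is finite. Take points $p_j\in K$ realizing it, and let $\varrho_j$ be the horizontal flat distance to $p_j$. For fixed $\varepsilon>0$ and large $j$, the restriction of $z+\varepsilon\varrho_j^2$ to $\overline K$ has a local minimum near $p_j$. At this point the mean curvature of $\d K$ is at least that of the level set, which is $2+O(\varepsilon)+o(1)$. This contradicts $q\leq6/5$.
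\end{proof}

For bounded $\Omega\subset N$ we set
\[
\Ac(\Omega)=|\d\Omega\cap{\rm int}\,N|+|\Hc\setminus\d\Omega| .
\]
This is the perimeter, relative to $\Sigma\cup W$, of the union of $\Omega$ with a collar attached behind $\Hc$. In particular it is lower semicontinuous. The next result is the only place where the value of the mass is used.

\begin{proposition}\label{prop:iso}
Let $\bar\alpha=\min\{\alpha,2\pi\}$. For each $\varepsilon>0$ there is $C$ such that every bounded $\Omega\subset N$ satisfies
\[
V(\Omega)\leq\frac{1+\varepsilon}{4\bar\alpha}\Ac(\Omega)^2+C .
\]
\end{proposition}

\begin{proof}
Fix $Z$ large and $\eta$ small. Choose $r_1$ so that $T=\{1\leq z\leq Z,\ r\geq r_1\}$ lies in $N\setminus W$ and, in $T$, areas and volumes for $g$ and $b_\alpha$ differ by factors of at most $1+\eta$. Put $p=\Ac(\Omega)$. Let $a(z)$ and $\ell(z)$ be the area and relative perimeter of the slice of $\Omega\cap T$ at height $z$, measured in the flat cone. By slicing,
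\begin{equation}\label{slicing}
|a(z)-a(z')|\leq(1+\eta)Z^2p,\qquad\int_1^Z\ell(z)z^{-2}dz\leq(1+\eta)p .
\end{equation}
Some slice therefore has $\ell\leq(1+\eta)p/(1-Z^{-1})$. The isoperimetric inequality of the cone gives $2\bar\alpha a\leq(\ell+\alpha r_1)^2$, so
\[
\sup a\leq\frac{(1+\eta)^2}{(1-Z^{-1})^2}\,\frac{p^2}{2\bar\alpha}+C(1+p).
\]
Now $V(\Omega\cap T)\leq(1+\eta)\int_1^Zaz^{-3}dz\leq\frac12(1+\eta)\sup a$. By Proposition \ref{prop:excision}(b),
\[
V(\Omega\setminus T)\leq p+(1+\eta)Z^{-2}\sup a+C .
\]
We add these estimates and absorb the terms linear in $p$.
\end{proof}

\section{Free boundary surfaces with constant mean curvature}\label{surfaces}

\subsection{Parallel curves}
For a compact surface $S$ with Gauss curvature $K$ and boundary geodesic curvature $k$, write
\[
\mathcal E_S(f)=\int_S\left(|\nabla f|^2+Kf^2\right)+\int_{\d S}kf^2 .
\]

\begin{lemma}\label{lem:parallel}
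Let $S$ be compact, connected and orientable, with $L=|\d S|>0$. Let $d$ be the distance to $\d S$, and put
\[
a(t)=|\{d<t\}|,\qquad f=\left(1-\frac{a(d)}L\right)_+,\qquad e=\left(1-\frac{|S|}L\right)_+ .
\]
Then $f$ pushes the area measure of $\{f>0\}$ forward to $L$ times Lebesgue measure on $[e,1]$, and
\begin{equation}\label{parallel}
\mathcal E_S(f)\leq L+2\pi\chi(S)e^2 .
\end{equation}
Equality holds for rotationally symmetric disks.
\end{lemma}

\begin{proof}
The first assertion follows from the definition of $f$. We recall the Fiala--Hartman theorem; see \cite[Chapter 4]{SST} or \cite[Section 2]{BH}. The function $a$ is Lipschitz. Its derivative $\ell$, the length of the parallel curve, starts at $L$, and $\ell-Ct$ is nonincreasing for some $C$. For almost every $t<\max d$,
\[
\ell'(t)\leq-\omega(t),\qquad\omega(t)=\int_{\d S}k+\int_{\{d<t\}}K .
\]
Write $f=F(d)$, and let $T$ be the first value at which $F=e$. On $[0,T]$ we have $F'=-\ell/L$. Gauss--Bonnet and two integrations by parts give
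\begin{align*}
\int_SKf^2+\int_{\d S}k&=2\pi\chi(S)e^2+\frac2L\int_0^T\omega F\ell\,dt\\
&\leq2\pi\chi(S)e^2-\frac1L\int_0^TF\,d(\ell^2)\\
&\leq2\pi\chi(S)e^2+L-\frac1{L^2}\int_0^T\ell^3dt .
\end{align*}
The last term is $-\int_S|\nabla f|^2$. For a rotationally symmetric disk, $\ell'=-\omega$ and $F(T)\ell(T)=0$, so both inequalities are equalities.
\end{proof}

\subsection{The second variation}
Let $S\subset N$ be a compact two-sided surface with constant mean curvature $\lambda$ which meets $\Sigma\cup W$ orthogonally along $\d S$. Its index form is
\[
Q(f)=\int_S\left(|\nabla f|^2-({\rm Ric}(\nu,\nu)+|\Pi_S|^2)f^2\right)-\int_{\d S}\Pi_{\d N}(\nu,\nu)f^2,
\]
where $\Pi$ denotes the second fundamental form. We abbreviate $\beta=\lambda^2/4$. The Gauss equation, the bound $R_g\geq-6$ and the identity $\Pi_{\d N}(\nu,\nu)=H_{\d N}-k$ give
\begin{equation}\label{gauss}
Q(f)\leq\mathcal E_S(f)+3(1-\beta)\int_Sf^2-\int_{\d S}H_{\d N}f^2 .
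\end{equation}
For $f>0$, equality forces $S$ to be umbilical and $R_g=-6$ along $S$.

For $A>0$ and $0\leq e<1$ define
\begin{equation}\label{phi}
\Phi(A,\lambda,e)=\frac4{A^2(1+e)^2}\left(2\pi e^2-\frac{Ae^3}{1-e}-\beta A(1+e+e^2)\right).
\end{equation}
Put $X=Ae/(1-e)$. For $e>0$ the derivative $\d_e\Phi$ has the sign of
\begin{equation}\label{crit}
4\pi+\frac{\beta A^2}X-\frac{3-e}{1-e}X ,
\end{equation}
which is strictly decreasing in $e$ and changes sign. So \eqref{phi} has a unique maximum point in $e$, and it lies in $(0,1)$. We denote the maximum value by $\Phi(A,\lambda)$. This function is locally Lipschitz, and comparison with $e=0$ gives
\begin{equation}\label{lower}
\Phi(A,\lambda)>-\lambda^2/A .
\end{equation}

\begin{proposition}\label{prop:second}
Let $S$ be as above, connected and meeting $\Sigma$. There is a Lipschitz function $f\geq0$ with $\int_Sf>0$, invariant if $S$ is, with the following property.
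\begin{enumerate}
\item[(a)] If $S$ is a disk, then $Q(f)\leq\Phi(|S|,\lambda)(\int_Sf)^2$.
\item[(b)] If $S$ is not a disk and $0<\lambda\leq6/5$, then $Q(f)<0$. Moreover $Q(f)<\Phi(A,\lambda)(\int_Sf)^2$ for every $A\geq|S|$ with $\lambda A\leq4\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $f$, $e$ and $L$ from Lemma \ref{lem:parallel}. Then $\int f=L(1-e^2)/2$ and $\int f^2=L(1-e^3)/3$. Since $H_{\d N}\geq2$ on $\d S$, \eqref{parallel} and \eqref{gauss} give
\begin{equation}\label{disk}
Q(f)\leq2\pi e^2-Le^3-\beta L(1-e^3).
\end{equation}
If $L>|S|$, then $L=|S|/(1-e)$ and the right side is $\Phi(|S|,\lambda,e)(\int f)^2$. If $L\leq|S|$, the right side is $-(\lambda^2/L)(\int f)^2$, and \eqref{lower} gives strict inequality in (a).

(b) Now $\chi(S)\leq0$. Let $L=|\d S\cap\Sigma|$. Attach a flat cylinder of height $2$ to each circle of $\d S\cap W$, and let $\mathcal C$ be the union of these cylinders. If $\mathcal C\neq\emptyset$, double the resulting surface across their free ends. We apply Lemma \ref{lem:parallel} and restrict $f$ to $S\cup\mathcal C$.

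The metric is only Lipschitz along the attaching circles, which carry the curvature measure $k\,ds$. To justify the application, mollify it in Fermi coordinates. The metrics converge uniformly and their curvature measures converge weakly with bounded mass. The test functions are then uniformly Lipschitz and converge uniformly, so \eqref{parallel} passes to the limit. We obtain $f$ on $S\cup\mathcal C$, equal to $1$ on $\d S\cap\Sigma$, whose distribution on $(0,1]$ has density at most $L$, and
\[
\mathcal E_S(f)+\int_{\mathcal C}|\nabla f|^2\leq L .
\]
Since $\sqrt{3/2}\,\tanh\sqrt6>6/5$, the one-dimensional trace inequality gives
\[
\frac65\int_{\d S\cap W}f^2\leq\int_{\mathcal C}\left(|\nabla f|^2+\frac32f^2\right).
\]
Put $J=L/3-\int_Sf^2$, so that $\int_{\mathcal C}f^2\leq J$. By \eqref{gauss} and Proposition \ref{prop:excision}(a),
\[
Q(f)\leq-L+3(1-\beta)\int_Sf^2+\frac32\int_{\mathcal C}f^2\leq-\beta L-3\left(\frac12-\beta\right)J .
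\]
Define $e\in[0,1)$ by $|S\cap\{f>0\}|=L(1-e)$. The density bound gives $J\geq Le^3/3$ and $\int_Sf\leq L(1-e^2)/2$. As $\beta<1/2$ and $L(1-e)\leq A$, we find
\[
\frac{Q(f)}{(\int_Sf)^2}\leq\Psi(e):=-\frac4{A(1+e)^2}\left(\frac{e^3}{2(1-e)}+\beta(1+e+e^2)\right)<0 .
\]
The maximum of $\Psi$ is attained at some $e>0$ where
\[
\frac{\beta A^2}X=\frac{3-e}{2(1-e)}X .
\]
There $X\leq\lambda A/\sqrt6<4\pi$, and so
\[
\Phi(A,\lambda,e)-\Psi(e)=\frac{2e^2(4\pi-X)}{A^2(1+e)^2}>0 .\qedhere
\]
\end{proof}

\subsection{The leaves of the C-metric}
For $A\geq A_s$ let $h_s(A)$ be the mean curvature of the leaf $S_u\subset M_s$ of area $A$. By \eqref{leaves},
\begin{equation}\label{hbounds}
Ah_s(A)<2\alpha_s,\qquad h_s\leq\frac{4s^3}{3\sqrt3\,(1-s^2)} .
\end{equation}

\begin{proposition}\label{prop:model}
On $(A_s,\infty)$ we have $h_sh_s'=\Phi(A,h_s)$. If $c>1$ and $c\alpha_s\leq2\pi$, then $h=ch_s$ satisfies $hh'>\Phi(A,h)$ there.
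\end{proposition}

\begin{proof}
On $S_u$ the function of Lemma \ref{lem:parallel} is $f=u/(x+u)$, and $e=u/(u+s)$. By \eqref{cmetric}, $f$ is proportional to the normal speed of the foliation. Hence $Q(f)/(\int f)^2$ is the derivative of the mean curvature with respect to volume, which is $h_sh_s'$. Equality holds in \eqref{parallel} and \eqref{gauss}, so $h_sh_s'=\Phi(A,h_s,e)$. Finally, $X=\alpha_s/(u+s)$ and
\[
\frac{3-e}{1-e}X-\frac{\beta A^2}X=\frac{\alpha_s}{u+s}\left(\frac{2u+3s}s-s^2(1-2\mu u)\right)=\alpha_s\frac{3-s^2}s=4\pi .
\]
By \eqref{crit}, $e$ is the maximum point.

Now let $e$ be the maximum point of $\Phi(A,h,\cdot)$. The vanishing of \eqref{crit} and \eqref{hbounds} give $X(3X-4\pi)\leq h^2A^2/4<4\pi^2$, so $X<2\pi$. The part of \eqref{phi} which does not contain $\beta$ is therefore positive, and
\[
\Phi(A,h)<c^2\Phi(A,h_s,e)\leq c^2h_sh_s'=hh' .\qedhere
\]
\end{proof}

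The next fact is needed only for the equality case.

\begin{lemma}\label{lem:stable}
On each leaf $S_u$, the form $Q$ is positive definite on functions of mean zero.
\end{lemma}

\begin{proof}
Put $w=x+u$. Under the normal speed $1/w$ the mean curvature changes at the constant rate $-P'(u)$. Hence
\[
Q(\psi/w)=\int w^{-2}|\nabla\psi|_\sigma^2\,d\sigma+(6\mu u^2-2u)\int w^{-3}\psi^2d\sigma ,
\]
and $\psi/w$ has mean zero when $\int w^{-3}\psi\,d\sigma=0$. It suffices to show that every nonzero Neumann eigenvalue $\Lambda$ of $-w^3{\rm div}_\sigma(w^{-2}\nabla\,\cdot\,)$ is at least $2u$. We separate variables and exhibit positive supersolutions.

The lowest nonzero angular frequency is $n=2\pi/\alpha_s=|G'(s)|/2$. In this mode the operator multiplies $\sqrt G$, which satisfies the Neumann condition, by
\[
w\left(-\frac{G''}2+\frac{n^2-G'^2/4}G\right)+G'\geq w(2+6\mu x)-2x-6\mu x^2\geq2u .
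\]
Here we used that $n^2-G'^2/4-G$ vanishes at $x=s$ and has derivative $6\mu xG'\leq0$.

For a nonconstant eigenfunction $\psi(x)$, the function $\zeta=G\psi'/w^2$ vanishes at $0$ and $s$ and solves $-(w^3\zeta')'=\Lambda w^2\zeta/G$. On the other hand $\zeta_0=G/w^2$ satisfies
\[
-(w^3\zeta_0')'=G'-wG''\geq2u=2u\,w^2\zeta_0/G .
\]
In both cases Sturm comparison gives $\Lambda\geq2u$.
\end{proof}

\section{The Penrose inequality and its equality case}\label{mainsec}

We assume the hypotheses of Theorem \ref{thm:axi} or of Theorem \ref{thm:gen}. In the first case all sets and test functions are taken to be invariant. Write $A_0=|\Hc|=A_{s_0}$. Since $A_0\geq1$ we have $s_0^2<0.652$, so \eqref{hbounds} gives $\max h_{s_0}<7/6$. By \eqref{simple}, $\alpha_{s_0}<8.6/\sqrt{A_0}$.

Consider a triple $(s,c,A_1)$ with
\begin{equation}\label{triple}
c>1,\qquad c\alpha_s<\bar\alpha,\qquad A_1\geq A_0,\qquad A_1>A_s .
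\end{equation}
We take it so close to $(s_0,1,A_0)$ that $\max ch_s<7/6$, $c\alpha_s<8.6/\sqrt{A_0}$ and $h_s'(A_1)>0$. Let $h$ be a $C^1$ function on $[0,\infty)$ which equals $ch_s$ on $[A_1,\infty)$ and is nondecreasing on $[0,A_1]$, with $h(0)\geq h(A_1)/2$. Define
\[
\phi(t)=\int_0^t\frac{d\tau}{h(\tau)},\qquad\mathcal F(\Omega)=V(\Omega)-\phi(\Ac(\Omega)).
\]
By \eqref{hbounds}, $h(t)\leq2c\alpha_s/\max\{t,A_0\}$. Thus, for $t\geq0$ and $p>0$,
\begin{equation}\label{inc1}
\phi(t)\geq\frac{t^2}{4c\alpha_s},\qquad\phi(t+p)-\phi(t)>\frac67p .
\end{equation}
Under the hypotheses of Theorem \ref{thm:gen} we also have
\begin{equation}\label{inc2}
\phi(t+p)-\phi(t)\geq\frac{p(p+2A_0)}{8c\alpha_s}>2(1+\Gamma)\,p\,(p+7).
\end{equation}

\begin{theorem}\label{maintheo}
The functional $\mathcal F$ attains its maximum among bounded subsets of $N$. A maximizer is the part of $N$ between $\Hc$ and a stable enclosing disk $S$ with constant mean curvature $h(|S|)$, and $A_0\leq|S|<A_1$.
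\end{theorem}

\begin{proof}
\emph{Existence.} Let $\Omega$ maximize $\mathcal F$ among subsets of $N\cap U_t$. Since $\mathcal F(\Omega)\geq\mathcal F(\emptyset)$, Proposition \ref{prop:iso}, \eqref{triple} and \eqref{inc1} bound $\Ac(\Omega)$ and $V(\Omega)$ independently of $t$. By maximality and \eqref{inc1},
\begin{equation}\label{almost}
\Ac(\Omega)\leq\Ac(\Omega')+\tfrac76V(\Omega\triangle\Omega')
\end{equation}
for all competitors $\Omega'$, including the non-invariant ones by Remark \ref{rem:avg}. So $\Omega$ satisfies uniform density estimates away from $\Hc$ and $\d U_t$.

Fix a large $t_0$. As $V(\Omega)$ is bounded, for large $t$ the set $\Omega$ misses a shell $U_{t_1+1}\setminus U_{t_1}$ with $t_0\leq t_1\leq t_0+C$. Suppose that $E=\Omega\setminus U_{t_1}$ is nonempty, and let $p$ be its perimeter in ${\rm int}\,N$.

In the axisymmetric case the orbits in $\Sigma$ are non-contractible circles, whose lengths tend to infinity. By the density estimates, $E$ does not meet $\Sigma$ if $t_0$ is large. Then $V(E)\leq6p/7$ by Proposition \ref{prop:excision}(b).

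In the other case we apply \eqref{slicing} to $E$ with $Z=2$. Some slice has perimeter at most $5p$. This is much less than the circumference of the cone if $t_0$ is large, so the planar isoperimetric inequality applies to it. Hence the trace of $E$ on $\Sigma$ has flat area at most $5p+2p^2$, and $V(E)\leq2p(p+7)$ by Proposition \ref{prop:excision}(b).

In either case, discarding $E$ increases $\mathcal F$ by \eqref{inc1} or \eqref{inc2}. So $\Omega\subset U_{t_0+C}$ for all large $t$, and $\Omega$ maximizes $\mathcal F$ among all bounded sets.

\emph{Variations.} Let $\Omega$ be any maximizer. Foliate a thin collar of $\Hc$ by disks orthogonal to $\Sigma$ with mean curvature less than $\inf_{[0,\Ac(\Omega)+1]}h$. Integrating the divergence of their unit normal shows that adding the collar to $\Omega$ increases $\mathcal F$, unless $\Omega$ already contains it. By \eqref{almost} and the regularity theory, the relative boundary of $\Omega$ is a compact smooth surface, disjoint from $\Hc$, which meets $\Sigma\cup W$ orthogonally.

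Put $A=\Ac(\Omega)$. Every competitor satisfies $\Ac\geq\phi^{-1}(V-\mathcal F(\Omega))$, with equality at $\Omega$. The first two variations show that the mean curvature is $\lambda=h(A)$ and that
\begin{equation}\label{stab}
Q(f)\geq hh'(A)\left(\int f\right)^2 .
\end{equation}
If $A<A_1$, then $hh'(A)\geq0$. If $A\geq A_1$, then $\lambda A<4\pi$ and $hh'(A)>\Phi(A,\lambda)$ by Proposition \ref{prop:model}. In both cases Proposition \ref{prop:second}(b) shows that every boundary component which meets $\Sigma$ is a disk. In particular it misses $W$.

\emph{Connectedness.} For such a disk $S$, let $D_S$ be the part of $N$ on its bounded side. Adding $D_S$ to $\Omega$ does not increase $\Ac$, so $D_S\subset\Omega$. Since $\Omega$ is bounded and contains a collar of $\Hc$, one of these disks, $S_0$, is enclosing. Thus $\Omega$ is the disjoint union of $D_{S_0}$, of sets $D_S$ with $\d S$ contractible in $\Sigma$, and of a set which does not meet $\d M$. The last set is empty, since otherwise its removal would increase $\mathcal F$ by Proposition \ref{prop:excision}(b) and \eqref{inc1}.

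In the axisymmetric case each $\d S$ is an orbit, so it is not contractible. In the other case suppose that $\d S$ is contractible, and put $a=|S|$, $L=|\d S|$. We claim that $L\leq4\pi+2a$. We may assume $L>2a$, so that $e=1-a/L>1/2$. By \eqref{lower}, $hh'(A)\geq-\lambda^2/a$. Then \eqref{disk} and \eqref{stab} give
\[
0\leq2\pi e^2-Le^3+\beta ae ,
\]
so $L\leq4\pi+\lambda^2a$, which proves the claim. By Proposition \ref{prop:excision}(b) and Definition \ref{def:gamma},
\[
V(D_S)\leq a+\Gamma a(1+L)\leq2(1+\Gamma)\,a\,(a+7).
\]
By \eqref{inc2}, removing $D_S$ would increase $\mathcal F$.

Hence $\Omega=D_{S_0}$ and $A=|S_0|\geq A_0$. Proposition \ref{prop:second}(a) and \eqref{stab} give $hh'(A)\leq\Phi(A,h(A))$, which forces $A<A_1$. Then $hh'(A)\geq0$, so $S_0$ is stable. In the axisymmetric case we use here that the first eigenfunction is invariant.
\end{proof}

The inequality in Theorems \ref{thm:axi} and \ref{thm:gen} now follows. Suppose $\alpha>\alpha_{s_0}$. Then \eqref{triple} holds with $A_1=A_0$, with $s$ slightly larger than $s_0$ and with $c$ slightly larger than $1$. Theorem \ref{maintheo} gives $A_0\leq|S|<A_0$, which is absurd.

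The models attain equality by Example \ref{ex:ehm}. The following converse completes the proofs.

\begin{theorem}
If $\alpha=\alpha_{s_0}$, then $(M,g)$ is isometric to $(M_{s_0},g_{s_0})$.
\end{theorem}

\begin{proof}
Let $I_0(v)$ be the area of the leaf of $M_{s_0}$ which encloses volume $v$. By Proposition \ref{prop:model}, $I_0''=\Phi(I_0,I_0')$. We first show that
\begin{equation}\label{profile}
\Ac(\Omega)\geq I_0(V(\Omega))
\end{equation}
for every bounded $\Omega\subset N$ of positive volume.

Let $s$ increase to $s_0$. Put $\delta=A_s-A_0$ and $A_1=A_0+2\delta$, and choose $1<c<\alpha/\alpha_s$. Since $\Phi(A_0,0)>0$, the value $h(A_1)$ is comparable to $\sqrt\delta$. Hence $\phi(A_1)-\phi(A_0)\to0$. The maximizers $\Omega_s$ of Theorem \ref{maintheo} have bounded volume, so by the density estimates they stay in a compact set. They are bounded by stable enclosing disks whose areas tend to $A_0$ and whose mean curvatures tend to zero. These disks have bounded curvature, by the usual blow-up argument; see \cite{GLZ} for the minimal case. A subsequence converges to an enclosing disk of area $A_0$, which must be $\Hc$. Thus $V(\Omega_s)\to0$.

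From $\mathcal F(\Omega)\leq\mathcal F(\Omega_s)$ we obtain
\[
V(\Omega)\leq o(1)+\int_{A_1}^{\max\{\Ac(\Omega),A_1\}}\frac{dt}{h_s(t)} .
\]
The integral is a volume between two leaves of $M_s$, and \eqref{profile} follows in the limit.

Let $v_*\in[0,+\infty]$ be the supremum of the $v$ for which the model region of volume $v$ embeds isometrically in $N\setminus W$, with its horizon going onto $\Hc$ and its brane into $\Sigma$. We put $v_*=0$ if there is no such $v$. Suppose $v_*<+\infty$.

If $v_*=0$, put $S_*=\Hc$, which is stable. If $v_*>0$, the limit region attains equality in \eqref{profile} and is therefore an almost minimizer. By the regularity theory its boundary cannot touch itself or $\d N$ tangentially. So it is bounded by an embedded model leaf $S_*$ which misses $W$.

In both cases $Q$ is positive definite on functions of mean zero on $S_*$, by stability or by Lemma \ref{lem:stable}. The implicit function theorem gives free boundary disks $S^v$ of constant mean curvature enclosing volume $v\in[v_*,v_*+\varepsilon)$. They are invariant if there is a symmetry. Their normal speed $\xi$ is positive on $S_*$: by the maximum principle if $v_*=0$, and because it is the model speed otherwise. For small $\varepsilon$ they form a foliation, and $Q$ remains positive on functions of mean zero.

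Put $I(v)=|S^v|$, so that $I'$ is the mean curvature. Decomposing $f=(\int f)\xi+f_0$, we see that
\[
Q(f)\geq I''\left(\int f\right)^2,
\]
with equality only for multiples of $\xi$. Proposition \ref{prop:second}(a) gives $I''\leq\Phi(I,I')$. The difference $y=I-I_0$ therefore satisfies $y''+b_1y'+b_2y\leq0$ with bounded coefficients, and $y(v_*)=y'(v_*)=0$. So $y\leq0$ after decreasing $\varepsilon$. By \eqref{profile}, $y=0$.

Equality thus holds at each step of Proposition \ref{prop:second}(a). Each $S^v$ is umbilical, with $R_g=-6$ on it and $H_g=2$ on its boundary. The numbers $e>0$ and $L$ have their model values, and $f=F(d)$ is a multiple of $\xi$. In particular $f$ is smooth and
\begin{equation}\label{jacobi}
-\Delta f+(K+3-3\beta)f=I_0''\int f\ \text{ in }S^v,\qquad\d_\eta f+(k-2)f=0\ \text{ on }\d S^v,
\end{equation}
where $\eta$ is the outward conormal. Since $|\nabla f|=\ell(d)/L$, we have $k=1$, and $f$ has no critical point in $\{f>e\}$. On this dense set the metric of $S^v$ is $dt^2+j(t,\theta)^2d\theta^2$, where $t=d$, $\theta\in\mathbb R/L\mathbb Z$, $j(0,\theta)=1$ and $\d_tj(0,\theta)=-1$.

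As $K=-\d_t^2j/j$, equation \eqref{jacobi} is a linear second order equation for $j(\cdot,\theta)$ whose coefficients do not depend on $\theta$. Hence $j$ does not depend on $\theta$, and $j=\ell/L=-F'$. Now \eqref{jacobi} is a third order equation for $F$ with the same coefficients and initial values as in the model. So $S^v$ is isometric to the model leaf, by an isometry which matches the normal speeds.

Normalize these isometries so that they follow one normal trajectory in $\Sigma$. Both foliations are umbilical, with the same mean curvature and speed. The tangential velocity of the family of isometries is therefore a Killing field of the leaf. It vanishes at a boundary point, so it vanishes identically. The isometric embedding thus extends beyond $v_*$, a contradiction.

Consequently all of $M_{s_0}$ embeds. Its image is open in $M$, and it is closed by completeness. Hence it is $M$.
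\end{proof}

\begin{thebibliography}{CGGK}

\bibitem[ABdL]{ABdL} S. Almaraz, E. Barbosa, L. L. de Lima, A positive mass theorem for asymptotically flat manifolds with a non-compact boundary. {\em Comm. Anal. Geom.} 24 (2016), 673--715.

\bibitem[AdL1]{AdL1} S. Almaraz, L. L. de Lima, The mass of an asymptotically hyperbolic manifold with a non-compact boundary. {\em Ann. Henri Poincar\'e} 21 (2020).

\bibitem[AdL2]{AdL2} S. Almaraz, L. L. de Lima, Rigidity of non-compact static domains in hyperbolic space via positive mass theorems, {\em arXiv:2206.09768}.

\bibitem[Am]{Am} L. Ambrozio, On perturbations of the Schwarzschild anti-de Sitter spaces of positive mass. {\em Comm. Math. Phys.} 337 (2015), 767--783.

\bibitem[BZ]{BZ} Y. Bi, J. Zhu, Riemannian Penrose inequality in all dimensions, {\em arXiv:2605.00680}.

\bibitem[Br1]{Br1} H. L. Bray, {\em The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature}. Thesis, Stanford University, 1997.

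\bibitem[Br2]{Br2} H. L. Bray, Proof of the Riemannian Penrose inequality using the positive mass theorem. {\em J. Differential Geom.} 59 (2001), 177--267.

\bibitem[BH]{BH} S. Brendle, P.-K. Hung, Systolic inequalities and the Horowitz--Myers conjecture, {\em arXiv:2406.04283}.

\bibitem[Ch]{Ch} X. Chai, Asymptotically hyperbolic manifold with a horospherical boundary, arXiv preprint, 2021.

\bibitem[CGGK]{CGGK} J. Corvino, A. Gerek, M. Greenberg, B. Krummel, On isoperimetric surfaces in general relativity. {\em Pacific J. Math.} 231 (2007), 63--84.

\bibitem[dLG]{dLG} L. L. de Lima, F. Gir\~ao, An Alexandrov--Fenchel-type inequality in hyperbolic space with an application to a Penrose inequality. {\em Ann. Henri Poincar\'e} 17 (2016), 979--1002.

\bibitem[DM1]{DM1} G. De Philippis, F. Maggi, Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law. {\em Arch. Ration. Mech. Anal.} 216 (2015), 473--568.

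\bibitem[DM2]{DM2} G. De Philippis, F. Maggi, Dimensional estimates for singular sets in geometric variational problems with free boundaries. {\em J. Reine Angew. Math.} 725 (2017), 217--234.

\bibitem[EK]{EK} M. Eichmair, T. Koerber, Doubling of asymptotically flat half-spaces and the Riemannian Penrose inequality. {\em Comm. Math. Phys.} 400 (2023).

\bibitem[EHM]{EHM} R. Emparan, G. T. Horowitz, R. C. Myers, Exact description of black holes on branes. {\em J. High Energy Phys.} 01 (2000), 007.

\bibitem[GLZ]{GLZ} Q. Guang, M. Li, X. Zhou, Curvature estimates for stable free boundary minimal hypersurfaces. {\em J. Reine Angew. Math.} 759 (2020), 245--264.

\bibitem[HI]{HI} G. Huisken, T. Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality. {\em J. Differential Geom.} 59 (2001), 353--437.

\bibitem[Iso]{Iso} Isoperimetric comparison for $3$-manifolds with nonnegative Ricci curvature and uniformly convex boundary, {\em arXiv:2612.15076}.

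\bibitem[Ko]{Ko} T. Koerber, The Riemannian Penrose inequality for asymptotically flat manifolds with non-compact boundary. {\em J. Differential Geom.} 124 (2023).

\bibitem[Ma]{Ma} F. Maggi, {\em Sets of finite perimeter and geometric variational problems}. Cambridge University Press, 2012.

\bibitem[OA]{OA} OpenAI, The Penrose inequality for maximal asymptotically hyperbolic initial data, preprint, October 2026, github.com/openai/math.

\bibitem[RS]{RS} L. Randall, R. Sundrum, An alternative to compactification. {\em Phys. Rev. Lett.} 83 (1999), 4690--4693.

\bibitem[SST]{SST} K. Shiohama, T. Shioya, M. Tanaka, {\em The geometry of total curvature on complete open surfaces}. Cambridge University Press, 2003.

\bibitem[TT]{TT} N. Tanahashi, T. Tanaka, Time-symmetric initial data of large brane-localized black hole in RS-II model, {\em arXiv:0712.3799}.

\end{thebibliography}
\end{document}
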